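\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\def\i{\mathrm{i}}
\def\d{\mathrm{d}}
\def\e{\varepsilon}
\def\Im{\mathop{\mathrm{Im}}}
\def\Re{\mathop{\mathrm{Re}}}

\title{Convergence of modified perturbation theory\\ for $t\bar t$ production and decay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent Modified perturbation theory (MPT) expands the cross-section for production and decay of unstable particles in powers of the coupling constant. The expansion is known to be asymptotic, and its range of applicability has been judged from its first three terms. Here this range is found analytically, to all orders, for $e^+e^-\to(\gamma,Z)\to t\bar t\to W^+b\,W^-\bar b$ in the Born approximation with a running width and initial-state radiation. The series is proved to converge to the exact cross-section of this model at all energies below 1.81~TeV, except in the windows 254.6--256.2~GeV and 348.4--351.6~GeV. It diverges in these windows and above 1.81~TeV. The divergence in each window comes from an explicit complex-pole term. If this term is left unexpanded, the error after order $N$ is at most $C\,5^{-N}$, uniformly in the energy up to 780~GeV, the threshold included. An expansion with the same rate is obtained in the presence of a Coulomb factor.
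\end{abstract}

\section{Introduction}

A precise description of top-quark production at $e^+e^-$ colliders must include the finite width without spoiling the gauge cancellations. The pole scheme \cite{Stuart,AOW} does this away from thresholds. Near them it fails, because of terms in which the width is divided by the distance from the threshold \cite{AOW}. Present calculations rely on the complex-mass scheme \cite{CMS} and, near the threshold, on an effective theory \cite{EFT,BJR} whose non-resonant part is known to the next-to-next-to-leading order (NNLO) \cite{BMRR}.

In modified perturbation theory (MPT) \cite{FT} the squared propagators are expanded as distributions, and the cross-section becomes a pure power series in the coupling constant. The question of where this series can be used was posed by Nekrasov \cite{N02}. He studied it numerically at the next-to-leading order (NLO) for $e^+e^-\to(\gamma,Z)\to t\bar t\to W^+b\,W^-\bar b$, and found the best agreement with the unexpanded result at 450--650~GeV. He later constructed the expansion to any order and showed it to be asymptotic \cite{N09}. An NNLO calculation, which added the Coulomb factor and corrected the numerics of \cite{N02}, reached an accuracy of $0.5\%$ at 400--600~GeV \cite{N11}. For $W$ pairs the accuracy is better still \cite{NW}.

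These results do not say whether the series converges or, if it does, whether its sum is the cross-section. They also leave a gap at the threshold, where the coefficients are singular. For that region a separate double expansion, in the coupling and in the distance from the threshold, was proposed in \cite{N09}; the study of its behavior was left open in \cite{NW}.

The present paper settles these questions in the model of \cite{N02}. We prove that the series has a nonzero radius of convergence at every energy except two. We give the radius in closed form whenever it is less than five times the physical coupling, and this fixes the range of convergence. We then isolate the whole of the threshold singularity and obtain an expansion that converges geometrically and uniformly below, at and above the threshold.

Several ingredients are known. The use of a complex energy at the threshold goes back to Fadin and Khoze \cite{FK}. That resonant poles can be avoided by deforming contours, except near the threshold, is explained in \cite{EFT}. Our splitting into a pole term and a remainder parallels the splitting into resonant and non-resonant contributions made order by order in \cite{EFT,BJR,BMRR}. To our knowledge the convergence, the exact radius and the uniform all-order bounds are new.

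Section~2 defines the model. Section~3 derives the analytic structure of the cross-section in the coupling constant. Section~4 deduces the convergence properties and treats the Coulomb factor. Section~5 concludes.

\section{The statement of the problem}

Let $E=\sqrt s$, with all energies in GeV. As in \cite{N02}, the top mass is $M=175$, the $W$ boson is stable with mass $m=80.4$, and the $b$ quark is massless. The Born and one-loop widths are $\Gamma_0=1.56$ and $\Gamma_0+\alpha\Gamma_1=1.45$. The cross-section is
\begin{equation}\label{isr}
\sigma(E)=\int_{4m^2/s}^1\d z\,\phi(z)\,\hat\sigma(\sqrt z E),\qquad
\phi(z)=\beta(1-z)^{\beta-1}-\tfrac12\beta(1+z),
\end{equation}
\begin{equation}\label{hard}
\hat\sigma(V)=\iint\d s_+\d s_-\,\frac{\sqrt{\lambda(V^2;s_+,s_-)}}{V^4}\,
F(V^2;s_+,s_-)\,\rho(s_+)\rho(s_-).
\end{equation}
Here $\lambda$ is the K\"all\'en function. The invariant masses $x=\sqrt{s_+}$ and $y=\sqrt{s_-}$ range over $x,y\ge m$, $x+y\le V$. The parameter $\beta=(2\alpha/\pi)[\ln(s/m_e^2)-1]$ is not expanded. We assume $0<\beta<1/2$, which holds up to the Planck energy.

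We count orders by scaling the coupling in the Breit--Wigner factors by $\e$, so that $\e=1$ is the physical point. With $t=x^2/M^2$, the Dyson-resummed propagator of \cite{N02} gives
\begin{equation}\label{rho}
\rho(x^2)=\frac{\e\,\Gamma_0}{\pi M^3\,d_+d_-},\qquad
d_\pm=t-1-\e^2[a+b(t-1)]\mp\i\gamma\,\e(1-\kappa\e)\,g(t).
\end{equation}
The running of the width is described by
\begin{equation}\label{g}
g(t)=\frac{(t-\eta)^2(t+2\eta)}{t\,(1-\eta)^2(1+2\eta)}
\simeq\frac{t^2-0.1337+0.0188/t}{0.8851},\qquad\eta=\frac{m^2}{M^2}.
\end{equation}
The constants are $\gamma=\Gamma_0/M\simeq0.008914$ and $\kappa=-\alpha\Gamma_1/\Gamma_0\simeq0.07051$. The $\overline{\mbox{OMS}}$ scheme used in \cite{N02} fixes $a=\gamma^2g'(1)\simeq1.779\cdot10^{-4}$ and $b=\gamma^2g''(1)/2\simeq0.915\cdot10^{-4}$.

The MPT series is the asymptotic expansion
\begin{equation}\label{series}
\sigma(E;\e)\sim\sum_{n\ge0}\sigma_n(E)\,\e^n,\qquad\e\to+0 .
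\end{equation}
Such an expansion is unique. So if $\sigma$ continues holomorphically from $\e>0$ to a disc around zero, its Taylor coefficients are the coefficients $\sigma_n$ obtained by the method of distributions. Our task is to find this disc.

Only two properties of the Born function $F$ will be needed. Integration over the decay angles of a top quark with momentum $p_\pm$ gives a chiral projection of $\hat p_\pm=p_\pm^\mu\gamma_\mu$, multiplied by $g(s_\pm/M^2)/s_\pm$. The remaining trace, averaged over the beam direction, is a polynomial in $s_\pm$. Hence
\begin{equation}\label{Phi}
F=g(s_+/M^2)\,g(s_-/M^2)\,\Phi(V^2;s_+,s_-),
\end{equation}
where $s_+s_-\Phi$ is a polynomial in $s_\pm$. Its coefficients are rational in $V^2$, with poles only at the photon and $Z$ poles, which lie in $|V|<100$. Since \eqref{hard} sees only the symmetric part of $\Phi$, we take $\Phi$ symmetric in $s_\pm$.

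The second property is that $\Phi>0$ on the boundary $x+y=V$. For a production vertex $\gamma^\mu(c_LP_L+c_RP_R)$, the quark line between the decay vertices reduces to $(c_RM^2\gamma^\mu-c_L\hat p_+\gamma^\mu\hat p_-)P_R$. With both top quarks at rest, its spatial components are $(c_RM^2+c_Lxy)\gamma^jP_R$. For a left-handed electron $c_L\simeq-2/3-0.53\chi$ and $c_R\simeq-2/3+0.23\chi$, where $\chi$ is the ratio of the $Z$ and photon propagators. For $V\ge2m$ we have $0<\Re\chi<1.5$. Both couplings then have negative real parts, and the amplitude does not vanish.

It is convenient to integrate over $z$ first. The square root in \eqref{hard} factorizes, so that $V^{-4}\sqrt\lambda\,\Phi=(V-x-y)^{1/2}K$ with
\begin{equation}
K(V;x,y)=V^{-4}\sqrt{V+x+y}\,\sqrt{V+x-y}\,\sqrt{V-x+y}\;\Phi .
\end{equation}
The substitution $\sqrt zE=V=x+y+\tau(E-x-y)$ gives
\begin{equation}\label{master}
\sigma=\sum_{\nu}\ \iint\limits_{x,y\ge m,\ x+y\le E}\d x\,\d y\;(E-x-y)^\nu H_\nu(x,y)\,w(x)\,w(y).
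\end{equation}
Here $\nu$ takes the values $\frac12+\beta$ and $\frac32$, and
\begin{align}
H_{1/2+\beta}&=\beta\int_0^1\d\tau\,\tau^{1/2}(1-\tau)^{\beta-1}\,\frac{2V}{E^2}\Big(\frac{E+V}{E^2}\Big)^{\beta-1}K,\\
H_{3/2}&=-\frac\beta2\int_0^1\d\tau\,\tau^{1/2}\,\frac{2V}{E^2}\Big(1+\frac{V^2}{E^2}\Big)K,\\
w(x)&=2x\,g\,\rho=\frac{x}{\pi\i M^2(1-\kappa\e)}\Big(\frac1{d_+}-\frac1{d_-}\Big).\label{w}
\end{align}
The functions $H_\nu$ are symmetric and do not depend on $\e$. They are holomorphic in the convex domain
\begin{equation}\label{dom}
\Re x>50,\qquad\Re y>50,\qquad150<\Re(x+y)<E+100,
\end{equation}
because there $\Re V>150$ and all three radicands in $K$ have positive real parts. All arguments of $H_\nu$ used below lie in this domain. On the real boundary $x+y=E$ we have $H_{1/2+\beta}>0$.

Without initial-state radiation, \eqref{master} has a single term, with $\nu=\frac12$ and $H=K(E;x,y)$. Everything below applies to that case too.

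\section{All orders in MPT}

\paragraph{Poles of the propagator.}
Let $\e$ be complex with $|\e|\le5$. From \eqref{rho},
\begin{equation}\label{rouche}
|d_\pm-(t-1)|\le0.0045+0.0023\,|t-1|+0.0603\,|g(t)| .
\end{equation}
On the circles $|t|=0.01$, $|t-1|=0.08$ and $|t|=13$, formula \eqref{g} gives $|g|<2.3$, $|g-1|<0.19$ and $|g|<192$, respectively. On each circle the right side of \eqref{rouche} is therefore less than $|t-1|$.

Now $t\,d_\pm$ is a polynomial of degree at most three. Comparing it with $t(t-1)$ by Rouch\'e's theorem, we find one zero in $|t|<0.01$, one in $|t-1|<0.08$, and no other in $|t|\le13$. Thus in the half-plane $\Re x>50$ the function $d_\pm$ has a simple \emph{near} zero $\mu_\pm(\e)$, holomorphic in $\e$, with
\begin{equation}\label{mu}
|\mu_\pm-M|<7.2,\qquad\mu_\pm=M\pm\i\e\Gamma_0/2+O(\e^2).
\end{equation}
It has at most one other zero there, the \emph{far} zero, with $|x|>630$. Consequently
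\begin{equation}\label{split}
w(x)=\frac1{2\pi\i}\Big[\frac{Z_+}{x-\mu_+}-\frac{Z_-}{x-\mu_-}\Big]+w_{\rm reg}(x),\qquad
Z_\pm=\frac{1}{(1-\kappa\e)\,\partial_td_\pm}\bigg|_{x=\mu_\pm}.
\end{equation}
The residues $Z_\pm$ are holomorphic and nonzero. The function $w_{\rm reg}$ is holomorphic in $(x,\e)$ away from the far zeros, also at $\e=0$.

For real $0<\e\le5$ there are no zeros at real $x\ge m$. Then $\Im\mu_+>0$, the quantities $\mu_-,Z_-$ are the conjugates of $\mu_+,Z_+$, and $\sigma$ is real-analytic in $\e$. It therefore suffices to derive our formulas for small $\e>0$ and to continue them.

For real $x>m$, let $r(x)$ be the least $|\e|$ at which $d_+$ or $d_-$ vanishes at $x$. The roots of $d_+$ in $\e$ are conjugate to those of $d_-$, and $d_-=0$ reads
\begin{equation}\label{quad}
\e-k\e^2=\i h,\qquad h=\frac{t-1}{\gamma g(t)},\qquad k=\kappa-\i\,\frac{a+b(t-1)}{\gamma g(t)} .
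\end{equation}
Hence, with the principal square root,
\begin{equation}\label{r}
r(x)=\frac{2|h|}{\big|1+\sqrt{1-4\i kh}\,\big|} .
\end{equation}
We can have $r(x)\le5$ only for $|t-1|<0.08$ or $t>13$, and in both ranges $|k|<0.08$. So a root of \eqref{quad} with $|\e|\le5$ is simple. Also, $d_+$ and $d_-$ cannot vanish together at such $x$ for $0<|\e|\le5$, since their difference is proportional to $\e(1-\kappa\e)g$.

\paragraph{The far zero.}
We claim that, as $|\e|$ grows, the far zero reaches the point $x=E-m$ before it reaches the set
\begin{equation}
S=\{m\le x<E-m\}\cup\{|\Im x|\le10,\ 50<\Re x\le E-M+10\}.
\end{equation}
Precisely,
\begin{equation}\label{far}
\mbox{if $|\e|\le5$ and a far zero lies in $S$, then }|\e|>r(E-m).
\end{equation}
Write $d_\pm=t-1-Y+X$, where $Y=\e^2[a+b(t-1)]$ and $X$ is the last term of $d_\pm$ in \eqref{rho}. At a far zero $X=Y-(t-1)$, $|Y|<0.0027|t-1|$ and $|tg'/g-2|<0.002$. It follows that
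\[
\frac{t\,\partial_td_\pm}{X}=\frac{t(1-b\e^2)}{X}+\frac{tg'}{g}
\qquad\mbox{and}\qquad
\frac{\e\,\partial_\e d_\pm}{X}=1-\frac{\kappa\e}{1-\kappa\e}-\frac{2Y}{X}
\]
differ from 1 by less than $0.1$ and $0.56$, respectively. Thus $d_\pm=0$ defines $\e$ locally as a function of $x$, and
\begin{equation}\label{angle}
\Big|\arg\Big(-\frac{\d\ln\e}{\d\ln x}\Big)\Big|<\arcsin0.1+\arcsin0.56<40^\circ .
\end{equation}
Move $x$ along the straight line from its position in $S$ to $E-m$. Along the way $|\arg x|<1^\circ$ and $|\arg\d x|\le\arctan(10/84.6)<7^\circ$. By \eqref{angle}, $|\e|$ strictly decreases. Hence the estimates remain valid on the whole line, and \eqref{far} follows. The same argument shows that $r(x)$ strictly decreases for $x>630$ wherever $r(x)\le5$.

\paragraph{An endpoint formula.}
Let $f$ be holomorphic in a convex neighborhood of $[x_0,x_1]$, and let $\nu>0$ be non-integer. For $z$ in this neighborhood but not on $(-\infty,x_1]$,
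\begin{equation}\label{end}
\int_{x_0}^{x_1}\d x\,\frac{(x_1-x)^\nu f(x)}{x-z}
=\frac{\pi\,(z-x_1)^\nu f(z)}{\sin\pi\nu}
-\frac1{2\i\sin\pi\nu}\oint\d x\,\frac{(x-x_1)^\nu f(x)}{x-z}.
\end{equation}
The loop runs counterclockwise from $x_0-\i0$ to $x_0+\i0$ and encloses $x_1$ and $z$. To prove \eqref{end}, shrink the loop onto the pole and the cut. The last term is holomorphic in $z$ everywhere inside the loop.

We now divide the integral \eqref{master} at $u=x+y=300$. We treat one value of $\nu$ at a time and omit this index where possible.

\paragraph{The region $u\le300$.}
If $E\le240$, then $x,y<160$, and the integrand is holomorphic for $|\e|\le5$. If $E\ge240$, the same is true of the part with $x,y\le150$. With $u_1=\min(E,300)$, the rest is
\begin{equation}\label{G}
2\int_{150}^{u_1-m}\d x\,w(x)G(x),\qquad
G(x)=\int_m^{u_1-x}\d y\,(E-x-y)^\nu H(x,y)\,w(y).
\end{equation}
We continue $G$ to complex $x$ by integrating along the line $y=m+\tau(u_1-m-x)$.

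Let $E\ge300$ and $|x-M|\le10$. On this line $m\le\Re y\le135$, and $\Re(E-x-y)>0$ for $\tau<1$. So $G$ is holomorphic in $x$ and in $|\e|\le5$. We move the $x$-contour onto the upper semicircle of radius 10 around $M$, which adds the residue term $2Z_+G(\mu_+)$. Both resulting terms are holomorphic for $|\e|\le5$.

Let $240\le E\le300$. Since $w$ has a double zero at $m$, we can write
\begin{equation}\label{Gt}
G=(E-m-x)^{\nu+3}\,\widetilde G_\nu(x),\qquad
\widetilde G_\nu(x)=\int_0^1\d\tau\,\tau^2(1-\tau)^\nu H_\nu(x,y)\,\frac{w(y)}{(y-m)^2}.
\end{equation}
In the rectangle $148<\Re x<\max(E-m,183)+2$, $|\Im x|<10$, we have $55\le\Re y\le152$. Hence $\widetilde G_\nu$ is holomorphic there for $|\e|\le5$. We insert \eqref{split} for $w(x)$ and apply \eqref{end} with exponent $\nu+3$. Up to a function holomorphic for $|\e|\le5$, the result is
\begin{equation}\label{P1}
P_1=-\sum_\nu\frac{2}{\sin\pi\nu}\,\Im\Big[Z_+\,\widetilde G_\nu(\mu_+)\,(\mu_++m-E)^{\nu+3}\Big].
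\end{equation}
Here and below principal branches are meant for $\e>0$. For complex $\e$, the symbol $\Im A_+$ stands for the continuation of $(A_+-A_-)/2\i$.

\paragraph{The region $u\ge300$.}
This region contributes
\begin{equation}\label{Psi}
\int_{300}^E\d u\,(E-u)^\nu\,\Psi(u),\qquad
\Psi(u)=\int_m^{u-m}\d x\,H(x,u-x)\,w(x)\,w(u-x).
\end{equation}
At fixed real $u$ we deform the $x$-contour into the upper half-plane. For $u\le400$ we use one semicircle of radius 35 around $u/2$. For $u>400$ we use two semicircles of radius 10, around $M$ and $u-M$. By \eqref{mu}, the new contour $\mathcal C$ stays away from the four poles $\mu_\pm$ and $u-\mu_\pm$ for all $|\e|\le5$.

For small $\e>0$ the deformation crosses the poles $x=\mu_+$ and $x=u-\mu_-$. Therefore
\begin{align}\label{res}
\Psi(u)={}&\int_{\mathcal C}\d x\,H(x,u-x)\,w(x)\,w(u-x)\nonumber\\
&+Z_+H(\mu_+,u-\mu_+)\,w(u-\mu_+)+Z_-H(u-\mu_-,\mu_-)\,w(u-\mu_-).
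\end{align}
Insert \eqref{split} into the second line. The terms containing both $Z_+$ and $Z_-$ combine into
\begin{equation}\label{mixed}
\frac{Z_+Z_-}{2\pi\i}\;\frac{H(u-\mu_-,\mu_-)-H(\mu_+,u-\mu_+)}{u-\mu_+-\mu_-}.
\end{equation}
This is holomorphic in $(u,\e)$, because the numerator vanishes together with the denominator. The terms with $Z_\pm^2$ have simple poles at $u=2\mu_\pm$, and subtracting the polar parts again leaves holomorphic difference quotients. Thus
\begin{equation}\label{Psi2}
\Psi(u)=\frac1\pi\Im\frac{Z_+^2\,H(\mu_+,\mu_+)}{u-2\mu_+}+\Psi_{\rm reg}(u),
\end{equation}
where $\Psi_{\rm reg}$ can become singular only through a far zero.

Every argument of $w$ in \eqref{res} either has modulus less than 630 or belongs to $S\cup\{E-m\}$. By \eqref{far}, $\Psi_{\rm reg}$ is holomorphic as long as $|\e|\le5$ and $|\e|<r(E-m)$. We integrate the first term of \eqref{Psi2} over $u$ by means of \eqref{end}, with $f=1$ and $z=2\mu_\pm$. Up to a function holomorphic for $|\e|\le5$, this gives
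\begin{equation}\label{P2}
P_2=\sum_\nu\frac{1}{\sin\pi\nu}\,\Im\Big[Z_+^2\,H_\nu(\mu_+,\mu_+)\,(2\mu_+-E)^{\nu}\Big].
\end{equation}

\paragraph{The complete cross-section.}
Put $P=0$ for $E<240$, $P=P_1$ for $240\le E<300$, and $P=P_2$ for $E\ge300$. We have proved the exact decomposition
\begin{equation}\label{main}
\sigma(E;\e)=P(E;\e)+B(E;\e).
\end{equation}
\emph{For $E<300$ the remainder $B$ is holomorphic for $|\e|\le5$. For $E\ge300$ it is holomorphic in the part of this disc where $|\e|<r(E-m)$.}

As a check, switch off the radiation. Then $P_2=\Im[Z_+^2K(E;\mu_+,\mu_+)\sqrt{2\mu_+-E}\,]$, which tends to the on-shell cross-section as $\e\to+0$. As $E\to2M$ from below, its first-order coefficient behaves as
\[
\frac{\Gamma_0K}{2\sqrt{2M-E}}\simeq\frac{\Gamma_0\,F(4M^2;M^2,M^2)}{4M^2\sqrt{4M^2-s}} .
\]
This is the singularity found in formula (19) of \cite{N02}.

\section{Results and discussion}

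\paragraph{The radius of convergence.}
\emph{Let $E>2m$ be different from $M+m$ and $2M$. Then the MPT series has a positive radius of convergence $R(E)$, and}
\begin{equation}\label{R}
\min\{R(E),\,5\}=\min\{r(E/2),\ r(E-m),\ 5\}.
\end{equation}
\emph{For positive $\e$ below this value the sum of the series is $\sigma(E;\e)$.}

Indeed, in a disc whose radius is the right side of \eqref{R}, the function $B$ is holomorphic and the bases of the powers in $P$ do not vanish. Hence $\sigma$ is holomorphic there. It remains to find a singularity on the boundary when this radius is less than 5. If $E/2>630$, then $r(E/2)\ge\min\{r(E-m),5\}$ by monotonicity. So there are three cases.

(i) Let $|E/2-M|<7.2$, and let $\e_*$ be a root of least modulus at $x=E/2$, with $|\e_*|<5$. The function $B$ is regular at $\e_*$. By the remarks after \eqref{r}, exactly one of the functions $2\mu_\pm-E$ vanishes there, and it vanishes to first order. The most singular term of $P_2$ is then a multiple of $(\e-\e_*)^{1/2+\beta}$. Its coefficient is nonzero, since $Z_\pm\ne0$ and $H_{1/2+\beta}(E/2,E/2)>0$.

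(ii) Let $|E-m-M|<7.2$. The same argument applies to $P_1$, with the exponent $7/2+\beta$. By \eqref{Gt}, $\widetilde G_{1/2+\beta}(E-m)$ is a nonzero multiple of $H_{1/2+\beta}(E-m,m)\,w''(m)$, which does not vanish for $\e\ne0$.

(iii) Let $E-m>630$, and let $\e_*$ be a root at $x=E-m$ with $|\e_*|=r(E-m)<5$. Remove from \eqref{master} the two corners in which $x$ or $y$ exceeds $E-m-1$. This only shortens the real ends of $\mathcal C$. The large arguments of $w$ then lie in a compact subset of $S$, so by \eqref{far} the remaining integral is holomorphic in a disc of radius greater than $|\e_*|$. The corners contribute
\[
2\sum_\nu\int_{E-m-1}^{E-m}\d x\,(E-m-x)^{\nu+3}\,\widetilde G_\nu(x)\,w(x).
\]
For $\e$ near $\e_*$, the function $w$ has exactly one pole near this segment. It is simple, and it passes through $E-m$ with nonzero velocity, since $\partial_td_\pm$ and $\partial_\e d_\pm$ do not vanish at a far zero. Formula \eqref{end} again gives a term $(\e-\e_*)^{7/2+\beta}$ with a nonzero coefficient. This completes the proof of \eqref{R}.

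\paragraph{The range of applicability.}
At the physical coupling the series converges if $R>1$ and diverges if $R<1$. We therefore need the set where $r(x)\le1$. For $x>630$ it is a half-line, by monotonicity. Near $M$, a root of \eqref{quad} with $|\e|\le1$ requires $|t-1|<0.012$. Differentiating \eqref{quad} with respect to $t$ gives
\[
(t-1)\frac{\e'}{\e}=\frac{(1-k\e)\,[1-(t-1)g'/g]+(t-1)k'\e}{1-2k\e}.
\]
Here $|k|<0.08$, $|k'|<0.1$ and $|g'/g|<2.5$, so the right side differs from 1 by less than $0.2$. Hence $|\e|$ decreases as $x$ approaches $M$, and this part of the set is an interval.

By \eqref{r}, the three solutions of $r(x)=1$ are $x\simeq174.21$, $175.78$ and $1728.6$. With the endpoints rounded, we conclude that \emph{the MPT series converges to the exact cross-section for}
\begin{equation}\label{range}
2m<E<254.6,\qquad256.2<E<348.4,\qquad351.6<E<1809,
\end{equation}
\emph{and diverges in the two gaps and for $E>1809$.} At $E=M+m$ and $E=2M$ themselves, $P$ contains non-integer powers of $\e$. Some values of \eqref{R} are listed in Table~1.

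\begin{table}[ht]
\centering
\begin{tabular}{c|cccccccc}
$E$ (GeV)&351&352&355&365--780&800&1000&1500&3000\\ \hline
$R(E)$&0.64&1.27&2.99&$\ge5$&4.84&3.24&1.46&0.36
\end{tabular}
\caption{The radius of convergence in units of the physical coupling, from the closed formulas \eqref{r} and \eqref{R}.}
\end{table}

The region 450--650~GeV singled out in \cite{N02} lies inside the interval where $R\ge5$. The two gaps are set by the width: they are approximately $|E-M-m|<\Gamma_0/2$ and $|E-2M|<\Gamma_0$. The upper limit comes instead from the growth $g\sim t^2$ of the running width, and it depends on the off-shell form of the propagator. It need not apply to the different propagator of \cite{N11}.

\paragraph{An expansion uniform through the threshold.}
Let $B_n(E)$ be the Taylor coefficients of $B$. Away from the two thresholds $B_n=\sigma_n-P^{(n)}$, where $P^{(n)}$ is the $n$th Taylor coefficient of the explicit function $P$. At the thresholds $B_n$ is the finite limit of this difference.

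Formula \eqref{r} gives $r(780-m)\simeq5.05$. So for all $E\le780$ the function $B$ is holomorphic on the closed disc $|\e|\le5$. In each of the three ranges of $E$ used to define $P$, Section~3 expresses $B$ through finitely many integrals whose contours keep a positive distance from all poles. These integrals are continuous in $(E,\e)$ on a compact set. Hence $|B|$ has a common bound $C_0$, and Cauchy's inequality gives $|B_n|\le C_0\,5^{-n}$. Therefore, \emph{for all $2m\le E\le780$, $0<\e\le1$ and $N\ge0$,}
\begin{equation}\label{unif}
\Big|\,\sigma(E;\e)-P(E;\e)-\sum_{n=0}^NB_n(E)\,\e^n\Big|\le\frac{5C_0}{4}\Big(\frac{\e}{5}\Big)^{N+1},
\end{equation}
\emph{where $C_0$ does not depend on $E$, $\e$ or $N$.}

Thus the threshold singularities of all orders of MPT are removed by one term. At the $t\bar t$ threshold this is \eqref{P2}, which involves only the complex pole and the double residue. No expansion in $E-2M$ is made, so the same formula serves at the threshold and in the continuum.

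\paragraph{Summation at other energies.}
Even where the series diverges, its coefficients determine the cross-section. By \eqref{quad}, a zero of $d_\pm$ at real $x\ge m$ with $|\e|\le5$ requires $|\Re\e|\le0.08|\e|^2$. Hence the integral \eqref{master} is holomorphic in the disc $|\e|^2<4\Re\e$.

Let $R_0>0$ be the right side of \eqref{R}, and put $q=R_0^2/2$. A point with $|\e|^2<2\Re\e+q$ satisfies $|\e|^2<4\Re\e$ or $|\e|^2<R_0^2$, so $\sigma$ is holomorphic at all such points. In the variable $\zeta=\e/(q+\e)$ they form the disc $|\zeta|<(1+q)^{-1/2}$. The physical point $\zeta=(1+q)^{-1}$ lies inside it. Expanding in $\zeta$, we obtain the Euler transform \cite{Hardy} of the MPT series,
\begin{equation}\label{euler}
\sigma(E;1)=\sigma_0+\sum_{n=1}^\infty\frac1{(1+q)^n}\sum_{j=1}^n\binom{n-1}{j-1}q^j\sigma_j .
\end{equation}
\emph{This series converges geometrically at every $E>2m$ other than $M+m$ and $2M$.} Its partial sums are finite linear combinations of the $\sigma_n$. They therefore keep any gauge cancellation that holds order by order.

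\paragraph{The Coulomb factor.}
In \cite{N09,N11} the integrand of \eqref{hard} is multiplied by an unexpanded Coulomb factor. This factor depends on the kinematics only through $V$ and the top momentum $p=\sqrt\lambda/2V$. The same is true when multiple exchanges are summed \cite{FKMS}. We can cover all such factors at once by expanding the momentum distribution.

Put $\omega_M=\sqrt{M^2+p^2}$, and define $\omega_m$ and $\omega_\pm$ in the same way from $m$ and $\mu_\pm$. With $s_+=\omega^2-p^2$ and $s_-=(V-\omega)^2-p^2$, we have $\hat\sigma=\int\d p\;\Xi$, where
\begin{equation}\label{Xi}
\Xi(V,p)=\frac{8p^2}{V^2}\int_{\omega_m}^{V-\omega_m}\d\omega\;\Phi\;v(\omega)\,v(V-\omega).
\end{equation}
Here $v(\omega)$ is $g\rho$ taken at $t=(\omega^2-p^2)/M^2$. For $\Re\omega>0$ and $0.01<|t|<13$, its only poles are $\omega_\pm$, with residues $\pm Z_\pm/(4\pi\i\omega_\pm)$.

Let $V\le700$ and $|\e|\le5$. On the real path $\eta\le t<13$. In units of $\ell=M^2/\omega_M$, the bound $|\mu_\pm^2-M^2|<0.08M^2$ and the value of $\eta$ give
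\[
|\omega_\pm-\omega_M|<0.041\,\ell,\qquad\omega_M-\omega_m>0.39\,\ell .
\]
Also, a complex shift by $\xi\ell$ from a point of $[\omega_m,\omega_M]$ changes $t$ by at most $2|\xi|+|\xi|^2$.

For $V\ge2\omega_M-0.2\ell$ we repeat the steps \eqref{res}--\eqref{Psi2}. If $|V-2\omega_M|\le0.2\ell$, we use one semicircle of radius $0.15\ell$ around $V/2$. All complex arguments are then within $0.25\ell$ of $\omega_M$, so $|t-1|<0.6$. For larger $V$ we use two semicircles of radius $0.05\ell$, around $\omega_M$ and $V-\omega_M$, and then $0.8<|t|<10$. The mixed poles cancel as in \eqref{mixed}. Up to a function holomorphic for $|\e|\le5$, we find that $\Xi$ equals
\begin{equation}
\Xi_2=\frac{2p^2}{\pi V^2}\,\Im\frac{Z_+^2\,\Phi(V^2;\mu_+^2,\mu_+^2)}{\omega_+^2\,(V-2\omega_+)} .
\end{equation}

For $V\le2\omega_M-0.2\ell$ the term $\Xi_2$ is itself holomorphic. By symmetry, the integral in \eqref{Xi} is twice the integral over $[V/2,V-\omega_m]$, on which $A(\omega)=\Phi\,v(V-\omega)$ is holomorphic. If $V\le\omega_M+\omega_m-0.045\ell$, no pole can reach this segment.

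Otherwise, for $|\omega-\omega_M|\le0.041\ell$, the point $V-\omega$ is within $0.086\ell$ of the segment $[\omega_m,\omega_M-0.2\ell]$. There $\Re t>0.03$ and there are no poles, so $A$ is holomorphic in this disc too. The polar parts of $v(\omega)$ then produce holomorphic difference quotients of $A$ and the logarithms $\ln(\omega_\pm-V/2)$ and $\ln(\omega_\pm+\omega_m-V)$. Only the second logarithm can be singular. We accordingly put
\begin{equation}
\Xi_1=\frac{8p^2}{\pi V^2}\,\Im\Big[\frac{Z_+A(\omega_+)}{\omega_+}\,\ln(\omega_++\omega_m-V)\Big]
\end{equation}
for $|V-\omega_M-\omega_m|<0.045\ell$, and $\Xi_1=0$ elsewhere.

In all cases $\Xi-\Xi_1-\Xi_2=\sum_n b_n(V,p)\,\e^n$ is holomorphic for $|\e|\le5$. By compactness it is bounded uniformly in $V$ and $p$. Now let $\sigma_f$ be the cross-section with an arbitrary bounded factor $f(V,p)$ inserted in \eqref{hard}; the factor may depend on the coupling. Since $\phi$ is integrable, Cauchy's inequality gives, \emph{for $E\le700$ and $0<\e\le1$,}
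\begin{equation}\label{coul}
\Big|\,\sigma_f-\int\d z\,\phi\int\d p\,f\,\Big(\Xi_1+\Xi_2+\sum_{n=0}^Nb_n\e^n\Big)\Big|
\le C_1\sup|f|\,\Big(\frac\e5\Big)^{N+1},
\end{equation}
\emph{where $C_1$ does not depend on $E$, $\e$, $N$ or $f$.}

\paragraph{Limits of the results.}
The numerical values above refer to the doubly resonant Born model with the propagator \eqref{rho}. Singly resonant diagrams and non-factorizable corrections other than a factor $f(V,p)$ are not included, and we do not prove the gauge cancellations of the full theory. With a Coulomb factor, we have shown convergence of the expansion \eqref{coul}, not of the unsubtracted series. The constants $C_0$ and $C_1$ have not been evaluated. So \eqref{unif} and \eqref{coul} establish the rate of convergence, but do not give a numerical error at a fixed order.

\section{Conclusion}

In the model of \cite{N02}, the MPT series for top-quark pair production converges to the exact cross-section in the range \eqref{range} and diverges in the gaps and above it. Above the $t\bar t$ threshold, convergence begins at 351.6~GeV and persists to 1.81~TeV. The failure at the thresholds is caused, to all orders, by the complex-pole terms \eqref{P1} and \eqref{P2}. When these are left unexpanded, the error bound falls by a factor of five with each order, uniformly up to 780~GeV. The corresponding expansion of the momentum distribution gives the same rate up to 700~GeV with any bounded Coulomb factor. At all energies except the two thresholds, the cross-section of the model can also be recovered from the MPT coefficients alone, by formula \eqref{euler}.

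\end{document}
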